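# Optimal Convergence Rate and 1/d-Expansion for the Bose–Hubbard Dynamics in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bose–Hubbard dynamics on the $d$-dimensional periodic lattice for large $d$ and fixed on-site interaction. Farhat, Périce and Petrat showed that the one-lattice-site reduced density matrix follows a nonlinear mean-field equation, with trace norm error bounds of order $d^{-1/2}$ at best. We prove the rate $1/d$. Our estimate holds for either sign of the interaction, requires only a second moment of the mean-field occupation number, and grows like $e^{Ct}$ in time. Neither the rate, nor the moment condition, nor the exponential growth can be improved in general. We also show that convergence persists for initial data that merely have finite density. Finally, for product states with all moments finite, we expand the reduced density matrix to every order in $1/d$, for all times and uniformly in the volume, and we determine the first coefficient.

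## 1 Introduction

The Bose–Hubbard model is the standard setting for the competition between superfluidity and localization of lattice bosons [8]. Much of what is believed about it comes from a mean-field theory that averages the hopping over the neighbours of a site and keeps the interaction in full. This theory should become exact when the number of neighbours is large. For the time evolution on $(\mathbb Z/L\mathbb Z)^d$, this was proved by Farhat, Périce and Petrat [4], who later also treated the ground state energy [5].

To our knowledge, the two theorems of [4] are the best available results on the dynamics. For product initial states they bound the trace norm error of the one-site density matrix by

- $d^{-1/2}e^{C(t)\sqrt{\ln(d+1)}}$, for any interaction, if the occupation numbers have exponential tails;
- $Ce^{Ct^7}d^{-1/2}$, for repulsive interaction, if the fourth moment is finite.

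This leaves three questions.

1. What is the true size of the error, as a function of $d$ and $t$?
2. The mean-field equation makes sense for every state of finite density. Is it valid for all such states?
3. Is mean-field theory the first term of an expansion in $1/d$? Formal expansions in the inverse coordination number are used in the physics literature [11, 15].

We answer them as follows. The error is at most $Ce^{Ct}/d$ for every interaction, provided the second moment is finite (Theorem 1), and this is optimal (Proposition 4). Finite density suffices for convergence (Theorem 2). For rapidly decaying product states there is an expansion to all orders (Theorem 3).

Related results are known for the weak coupling limit of $N$ bosons. There the optimal trace norm rate $1/N$ was obtained in [3, 2, 10], and expansions in $1/N$ were obtained in [12, 1], the former building on the correlation estimates of [13]. These works use the permutation symmetry of the tensor factors. In our problem the factors are lattice sites and there is no such symmetry. Moreover, the coupling between sites is unbounded, and the total number of excited sites grows with the volume.

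## 2 The Model and Main Results

### 2.1 Model

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L\ge2$, and let $\mathcal E$ be the set of the $2d$ unit vectors of $\mathbb Z^d$. The hopping matrix $w_{xy}=\frac1{2d}\#\{\mathbf e\in\mathcal E:y=x+\mathbf e\}$ satisfies
$$w_{xy}=w_{yx},\qquad w_{xx}=0,\qquad \sum_yw_{xy}=1,\qquad 0\le w_{xy}\le \frac1d. \tag{2.1}$$
The one-site space is $\mathfrak h=\ell^2(\{0,1,\dots\})$, with basis $|n\rangle$ and the usual operators $a$, $a^*$ and $\mathcal N=a^*a$. We set $M=\mathcal N+1$. A one-site operator $X$ acting at site $x$ of $\mathfrak h^{\otimes\Lambda}$ is written $X_x$, and $X_S=\prod_{x\in S}X_x$. For $J,\mu,U\in\mathbb R$, the Hamiltonian is
$$H_d=-J\sum_{x,y}w_{xy}a_x^*a_y+\sum_xV(\mathcal N_x),\qquad V(n)=(J-\mu)n+\frac U2n(n-1). \tag{2.2}$$
It is a direct sum of Hermitian matrices, one for each total particle number.

For a density matrix $\gamma_d(0)$ on $\mathfrak h^{\otimes\Lambda}$, let $\gamma_d(t)=e^{-itH_d}\gamma_d(0)e^{itH_d}$. With $\operatorname{Av}_x=|\Lambda|^{-1}\sum_x$, we define
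$$\gamma_d^{(1)}=\operatorname{Av}_x\operatorname{Tr}_{\Lambda\setminus\{x\}}\gamma_d,\qquad \rho_d=\operatorname{Tr}(\gamma_d^{(1)}\mathcal N).$$
The density $\rho_d$ is conserved, and we always assume that it is finite.

The mean-field equation is
$$i\partial_t\varphi=h\varphi,\qquad h=V(\mathcal N)-J\big(\alpha a^*+\bar\alpha a-|\alpha|^2\big),\qquad \alpha=\langle\varphi,a\varphi\rangle. \tag{2.3}$$
Throughout, $t\ge0$, $\|\varphi(0)\|=1$, and
$$\rho:=\|\mathcal N^{1/2}\varphi(0)\|^2<\infty,\qquad r:=\rho+1.$$
By a solution we mean a function $\varphi$, with $\|M^{1/2}\varphi(t)\|$ locally bounded, whose components $\varphi_n$ are $C^1$ and satisfy (2.3). Existence is shown in Section 3. Our proofs apply to any solution, and they yield uniqueness at the end of Section 6.

We write $p=|\varphi\rangle\langle\varphi|$, $q=1-p$, $b^-=a-\alpha$ and $b^+=a^*-\bar\alpha$. As in [4], the starting point is the identity
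$$H_d=\sum_xh_x-J\sum_{x,y}w_{xy}b_x^+b_y^-. \tag{2.4}$$

### 2.2 Main Results

Let $\|\cdot\|_1$ be the trace norm, and set
$$\Delta_d=\big\|\gamma_d^{(1)}(0)-p(0)\big\|_1+(\rho_d-\rho)_++\frac1d.$$
For the product state $\varphi(0)^{\otimes\Lambda}$ we have $\Delta_d=1/d$.

**Theorem 1.** *Let $J,\mu,U\in\mathbb R$ and assume $m_0:=\|M\varphi(0)\|<\infty$. Then for all $d\ge1$, $L\ge2$ and $t\ge0$,*
$$\big\|\gamma_d^{(1)}(t)-p(t)\big\|_1\le2\sqrt2\,e^{64|J|rm_*t}\,\Delta_d, \tag{2.5}$$
*where $m_*=(m_0^2+2|J|\rho/|U|)^{1/2}$ if $U\ne0$, and $m_*=m_0+6r$ if $U=0$. The estimate also holds with $m_*$ replaced by $m_0+3|J|\rho t$, and is then uniform in $U$ and $\mu$.*

If no rate is required, the moment assumption can be dropped.

**Theorem 2.** *Let $J,\mu,U\in\mathbb R$, and let $L$ depend on $d$ in any way. If $\|\gamma_d^{(1)}(0)-p(0)\|_1\to0$ and $\rho_d\to\rho$ as $d\to\infty$, then for every $T>0$,*
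$$\sup_{0\le t\le T}\big\|\gamma_d^{(1)}(t)-p(t)\big\|_1\to0.$$

For the third result, let $u(t)$ be the unitary propagator of $h(t)$, so that $\varphi(t)=u(t)\varphi(0)$. Set
$$c_t^\pm=u(t)^*b^\pm(t)u(t),\qquad \mathcal K_t=c_t^+\otimes c_t^-+c_t^-\otimes c_t^+,$$
$$\omega(X)=\langle\varphi(0),X\varphi(0)\rangle,\qquad\Omega=\varphi(0)\otimes\varphi(0).$$

**Theorem 3.** *Let $J,\mu,U\in\mathbb R$. Assume that $\|M^s\varphi(0)\|<\infty$ for all $s$, and that the initial state is $\varphi(0)^{\otimes\Lambda}$. There are trace class operators $\Gamma_j(t)$, independent of $d$, such that for every $\ell\ge1$, $d\ge1$ and $t\ge0$,*
$$\Big\|\gamma_d^{(1)}(t)-p(t)-\sum_{j=1}^\ell\frac{u(t)\Gamma_j(t)u(t)^*}{d^j}\Big\|_1\le\frac{Ce^{Ct}}{d^{\ell+1}},\qquad\|\Gamma_\ell(t)\|_1\le Ce^{Ct}. \tag{2.6}$$
*The constant $C$ depends only on $\ell,J,\mu,U$ and $\varphi(0)$. The operator $\Gamma_j$ is the same for all $L\ge j+2$.*

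*For $L\ge3$ and compact $O$ we have $\operatorname{Tr}(\Gamma_1(t)O)=\Theta_t(O)$, where*
$$\begin{aligned}\Theta_t(X)={}&-\frac{J^2}2\int_0^t\!\!\int_0^s\big\langle\Omega,[\mathcal K_{s'},[\mathcal K_s,X\otimes1]]\,\Omega\big\rangle\,ds'\,ds\\&-iJ\sum_{\sigma=\pm}\int_0^t\omega([c_s^\sigma,X])\,\Theta_s(c_s^{-\sigma})\,ds.\end{aligned} \tag{2.7}$$

For $X=c_t^\pm$, equation (2.7) is a closed linear Volterra system with bounded kernel for the two functions $\Theta_t(c_t^\pm)$. Its solution determines $\Theta_t(O)$.

The next proposition shows in what sense Theorem 1 is optimal.

**Proposition 4.** *Fix $L\ge3$ and $J>0$.*

*(a) (Rate.) Under the assumptions of Theorem 3,*
$$\lim_{d\to\infty}d\,\big\|\gamma_d^{(1)}(t)-p(t)\big\|_1\ge J^2\Big\|\int_0^t\mathcal K_s\Omega\,ds\Big\|^2.$$
*The right side is positive for all small $t>0$, unless $\varphi(0)$ is an eigenvector of $a$.*

*(b) (Moment condition.) Let $U=0$ and $\mu=J$. Let $\varphi(0)$ be supported on multiples of $3$, with $\rho<\infty$ and $m_0=\infty$. For the initial state $\varphi(0)^{\otimes\Lambda}$ and every $t>0$, we have $d\,\|\gamma_d^{(1)}(t)-p(t)\|_1\to\infty$.*

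*(c) (Growth in time.) Let $U=3J$, $\mu=J$ and $\varphi(0)=|1\rangle$. If $\|\gamma_d^{(1)}(t)-p(t)\|_1\le C(t)\Delta_d$ for all $d$ and all $\gamma_d(0)$, then $C(t)\ge\cosh(\sqrt2Jt)$.*

**Remark (comparison with [4]).** Theorem 1 applies under the hypotheses of either theorem of [4]. With exponential tails, a cutoff in $\mathcal N$ gives $\Delta_d\le C\|\gamma_d^{(1)}(0)-p(0)\|_1^{1/2}+1/d$. The second theorem of [4] measures the initial error by $g=\operatorname{Tr}(\gamma_d^{(1)}q(\mathcal N^2+1)q)$ at $t=0$. For $g\le1$, Lemma 8 below gives $\Delta_d\le C\sqrt g+1/d$.

**Remark (other models).** The proofs of Theorems 1 and 2 use the lattice only through (2.1). They therefore hold on every finite $z$-regular graph, with $1/d$ replaced by $1/z$. Theorem 2 and the last assertion of Theorem 1 hold for an arbitrary real function $V$.

**Remark (Mott states).** If $\varphi(0)=|n\rangle$, then $\mathcal K_s\Omega=e^{iUs}\mathcal K_0\Omega$ and $\|\mathcal K_0\Omega\|^2=2n(n+1)$. For $U\neq0$ and $L\ge3$, formula (8.1) gives the probability that a site does not carry $n$ particles:
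$$\frac{4J^2n(n+1)}{U^2d}\sin^2\frac{Ut}2+O\big(e^{Ct}d^{-2}\big).$$

We briefly describe the proofs. The argument of [4] follows Pickl's counting method [14] and estimates $\operatorname{Tr}(\gamma_d^{(1)}q)$. Passing from this quantity to the trace norm costs a square root, which comes from the off-diagonal block $q\gamma_d^{(1)}p$; see [10] for the same issue at large $N$. For Theorem 1 we instead estimate the vector $(\gamma_d^{(1)}-p)\varphi$, whose norm is equivalent to the trace distance. The main obstacle in [4] is the term $\operatorname{Tr}(\gamma_d^{(1)}qMq)$. We observe that conservation of the particle number bounds it *linearly* by the same vector.

For Theorem 2 we show that the density averaged over the neighbours of a site stays essentially bounded. For Theorem 3 we prove that $k$ given sites are all excited with probability $O(d^{-k})$. This lets us truncate a Duhamel expansion so that it converges for all times, and each remaining term is a polynomial in $1/d$.

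Section 3 treats the mean-field equation and Section 4 contains preliminary estimates. Sections 5–7 prove the three theorems, and Section 8 proves Proposition 4.

## 3 The Mean-Field Dynamics

### 3.1 The Linear Equation

In this subsection $\alpha$ is a given continuous function, and $h$ is the tridiagonal matrix in (2.3).

**Lemma 5.** *Let $\psi,f$ be locally bounded $\mathfrak h$-valued functions. Assume that $\psi$ has $C^1$ components and that $i\partial_t\psi=h\psi+f$ componentwise. Then $\big|\|\psi(t)\|-\|\psi(s)\|\big|\le\int_s^t\|f\|$ for $s\le t$.*

*Proof.* For an integer $K\ge1$ let $\theta=(1-\mathcal N/K)_+$. Then $\|[\theta,h]\|\le2|J\alpha|K^{-1/2}$. The finitely supported vector $\theta\psi$ solves the same equation with source $\theta f+[\theta,h]\psi$. For this vector the claim follows by differentiating the squared norm. Now let $K\to\infty$. ∎

**Lemma 6.** *If $\alpha$ is bounded, then $h$ has a unitary propagator $u(t)$, and $\|M^su(t)^{\pm1}M^{-s}\|\le e^{C_st}$ for all $s\ge0$.*

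*Proof.* Let $P_K=\mathbb 1_{\mathcal N\le K}$. Solve $i\partial_t\psi^K=P_Kh\psi^K$ with datum $P_K\psi$ at any time $t_0$. Since $[M^s,h]M^{-s}$ is bounded uniformly in time,
$$\|M^s\psi^K(t)\|\le e^{C_s|t-t_0|}\|M^s\psi\|.$$
Each component is Lipschitz in $t$, uniformly in $K$. By Arzelà–Ascoli, a subsequence converges componentwise and locally uniformly to a solution, which obeys the same bounds by Fatou's lemma. By Lemma 5, solutions are unique and preserve the norm. As $t_0$ is arbitrary, the solution map is unitary. ∎

### 3.2 Existence and Conservation Laws

**Proposition 7.** *Equation (2.3) has a global solution. Every solution satisfies $\|\varphi\|=1$, $\|\mathcal N^{1/2}\varphi\|^2=\rho$ and $|\alpha|^2\le\rho$. If $m_0<\infty$, then*
$$m(t):=\|M\varphi(t)\|\le\min\{m_*,\ m_0+3|J|\rho t\}.$$

*Proof.* We use the identity
$$\partial_t\langle\varphi,g(\mathcal N)\varphi\rangle=2J\operatorname{Im}\Big(\bar\alpha\,\big\langle\varphi,(g(\mathcal N+1)-g(\mathcal N))a\varphi\big\rangle\Big). \tag{3.1}$$

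**Existence.** Consider the finite-dimensional equation $i\partial_t\varphi^K=P_Kh\varphi^K$, with $\alpha=\langle\varphi^K,a\varphi^K\rangle$ and datum $P_K\varphi(0)$. Its solution satisfies (3.1) for every $g$. Hence it conserves the norm and the particle number, and is global. As in Lemma 6, a subsequence converges componentwise and locally uniformly. The tail $n\ge n_0$ of the series
$$\alpha=\sum_n\sqrt{n+1}\,\bar\varphi_n\varphi_{n+1}$$
is at most $n_0^{-1/2}\|M^{1/2}\varphi\|^2$. So $\alpha$ converges too, and the limit is a solution.

**Conservation laws.** Let $\varphi$ be any solution. By the same tail bound $\alpha$ is continuous, so Lemma 5 gives $\|\varphi\|=1$. Thus (3.1), which is immediate for finitely supported $g$, holds for all eventually constant $g$. For $g(n)=\min(n,K)$, its right side tends to $2J\operatorname{Im}|\alpha|^2=0$ locally uniformly as $K\to\infty$. Hence the particle number is conserved, and $|\alpha|\le\|a\varphi\|=\sqrt\rho$.

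**Second moment.** For $g(n)=\min(n+1,K)^2$ we have $0\le g(n+1)-g(n)\le3\sqrt{g(n)}$. By (3.1),
$$\big|\partial_t\langle\varphi,g(\mathcal N)\varphi\rangle^{1/2}\big|\le3|J|\rho,$$
so $m(t)\le m_0+3|J|\rho t$. We may now let $K\to\infty$ in the integrated forms of (3.1) and of
$$i\partial_t\langle\varphi,\theta a\varphi\rangle=\big\langle\varphi,(\theta[a,h]+[\theta,h]a)\varphi\big\rangle,\qquad[a,h]=(J-\mu+U\mathcal N)a-J\alpha,$$
with $\theta$ as in Lemma 5. This gives
$$\partial_tm^2=4J\operatorname{Im}\big(\bar\alpha\langle\mathcal N\varphi,a\varphi\rangle\big),\qquad i\partial_t\alpha=-\mu\alpha+U\langle\mathcal N\varphi,a\varphi\rangle.$$
Therefore $Um^2-2J|\alpha|^2$ is constant, and $m\le m_*$ if $U\ne0$.

If $U=0$, then $i\partial_tb^\mp=[h,b^\mp]\pm(J-\mu)b^\mp$. Hence $b^-b^+\varphi$ solves the linear equation, and its norm is constant by Lemma 5. Since $\|(b^-b^+-M)\varphi\|\le3r$, we get $m\le m_0+6r$. ∎

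We record the consequences
$$pb^\pm p=0,\qquad\|b^\pm\varphi\|\le\sqrt r,\qquad\|b^\pm\psi\|\le\sqrt{2r}\,\|M^{1/2}\psi\|. \tag{3.2}$$

## 4 Preliminaries

### 4.1 The Reduced Density Matrix

We abbreviate $\gamma=\gamma_d^{(1)}$ and set
$$\xi=(\gamma-p)\varphi,\qquad\beta=\operatorname{Tr}(\gamma q),\qquad\eta=\operatorname{Tr}(\gamma qMq)\ge\beta.$$

**Lemma 8.** *We have $\|\xi\|\le\|\gamma-p\|_1\le2\sqrt2\|\xi\|$ and $\|\xi\|^2\le\beta\le\frac12\|\gamma-p\|_1$. If $m_0<\infty$, then*
$$\eta=\rho_d-\rho-r\beta-2\operatorname{Re}\langle M\varphi,\xi\rangle\le(\rho_d-\rho)_++2m\|\xi\|. \tag{4.1}$$

*Proof.* Since $\langle\varphi,\xi\rangle=-\beta$, we have $\|\xi\|^2=\beta^2+\|q\xi\|^2$ and
$$\gamma-p=-\beta p+q\gamma q+|q\xi\rangle\langle\varphi|+|\varphi\rangle\langle q\xi|.$$
Thus $\|\xi\|\le\|\gamma-p\|_1\le2\beta+2\|q\xi\|\le2\sqrt2\|\xi\|$. Moreover,
$$\|\xi\|^2=\langle\varphi,(1-\gamma)^2\varphi\rangle\le\beta,\qquad 2\beta=\operatorname{Tr}\big((\gamma-p)(q-p)\big)\le\|\gamma-p\|_1.$$
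For (4.1), insert $qMq=M-pM-Mp+rp$ and $\gamma\varphi=\varphi+\xi$ into the definition of $\eta$. ∎

In proving Theorems 1 and 2, we may assume that $\gamma_d(0)$ has bounded total particle number. Indeed, project it onto total particle number at most $K$ and normalize. For fixed $d$ and $L$, the resulting state converges to $\gamma_d$ in trace norm as $K\to\infty$, uniformly in time, and its density converges to $\rho_d$. So (2.5) passes to the limit. For Theorem 2 we choose $K=K(d)$ so that both errors are at most $1/d$.

We make this assumption until the end of Section 6. Then $\gamma$ is a finite matrix, and the following differentiations involve only finite sums. We regard $\Psi=\gamma_d^{1/2}$ as a unit vector in the space of Hilbert–Schmidt operators, on which operators act from the left, and write $\langle X\rangle=\langle\Psi,X\Psi\rangle$.

Let $B_x^\pm=\sum_yw_{xy}b_y^\pm$, which commutes with all operators at $x$. By (2.4),
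$$[H_d,O_x]=[h,O]_x-J\sum_{\sigma=\pm}[b^\sigma,O]_xB_x^{-\sigma}.$$
Therefore
$$i\partial_t\gamma=[h,\gamma]+R,\qquad\operatorname{Tr}(RO)=J\sum_{\sigma=\pm}\operatorname{Av}_x\big\langle[b^\sigma,O]_xB_x^{-\sigma}\big\rangle, \tag{4.2}$$
where $R$ is a finite matrix depending continuously on $t$.

### 4.2 Averages over Many Sites

The following law of large numbers is a version of the estimate for the pair creation term in [4].

**Lemma 9.** *Let $0\le v_y\le1/d$ with $\sum_yv_y\le1$, and let $Z$ be a one-site operator with $\langle\varphi,Z\varphi\rangle=0$. For every vector $\Phi$,*
$$\Big\|\sum_yv_y(Zp)_y\Phi\Big\|^2\le\|Z\varphi\|^2\Big(\frac{\|\Phi\|^2}d+\sum_yv_y\|q_y\Phi\|^2\Big), \tag{4.3}$$
$$\Big\|\sum_yv_yb_y^\pm\Phi\Big\|^2\le6r\Big(\frac{\|\Phi\|^2}d+\sum_yv_y\|M_y^{1/2}q_y\Phi\|^2\Big). \tag{4.4}$$

*Proof.* Expand the square in (4.3). The diagonal terms give the first summand. Since $Zp=qZp$, for $y\ne z$ we have
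$$|\langle(Zp)_y\Phi,(Zp)_z\Phi\rangle|=|\langle(Zp)_yq_z\Phi,(Zp)_zq_y\Phi\rangle|\le\|Z\varphi\|^2\|q_y\Phi\|\|q_z\Phi\|.$$
Summing and using Cauchy–Schwarz gives the second summand. For (4.4), write $b^\pm=b^\pm p+b^\pm q$. Apply (4.3) to the first part, and convexity together with (3.2) to the second. ∎

## 5 Proof of Theorem 1

By (4.2) and (2.3), the vector $\xi=\gamma\varphi-\varphi$ satisfies $i\partial_t\xi=h\xi+R\varphi$. Lemma 5 gives
$$\|\xi(t)\|\le\|\xi(0)\|+\int_0^t\|R\varphi\|\,ds. \tag{5.1}$$
Let $\chi$ be a finitely supported unit vector and $O=|\varphi\rangle\langle\chi|$, so that $\langle\chi,R\varphi\rangle=\operatorname{Tr}(RO)$. Fix $\sigma$ and decompose
$$A:=[b^\sigma,O]=\kappa+qAp+(A-\kappa)q,\qquad\kappa=\langle\varphi,A\varphi\rangle=-\langle\chi,b^\sigma\varphi\rangle.$$
By (3.2),
$$|\kappa|\le\sqrt r,\qquad\|qAp\|\le\sqrt r,\qquad\|(A-\kappa)\psi\|\le4\sqrt r\,\|M^{1/2}\psi\|.$$

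**The scalar part.** By (2.1), $\operatorname{Av}_x\langle B_x^\pm\rangle=\operatorname{Tr}(\gamma b^\pm)$. Writing $b^\pm=qb^\pm p+pb^\pm q+qb^\pm q$ and using $q\gamma\varphi=q\xi$, we obtain
$$\big|\kappa\operatorname{Av}_x\langle B_x^{-\sigma}\rangle\big|\le\sqrt r\,\big(2\sqrt r\,\|\xi\|+\sqrt{2r\beta\eta}\,\big)\le2r(\|\xi\|+\eta).$$

**The centred part.** Since $B_x^\pm$ commutes with operators at $x$,
$$\big|\langle(A-\kappa)_xB_x^{-\sigma}\rangle\big|\le\sqrt r\,\|q_x\Psi\|\|B_x^{-\sigma}\Psi\|+4\sqrt r\,\|M_x^{1/2}q_x\Psi\|\|B_x^\sigma\Psi\|.$$
By (4.4), $\operatorname{Av}_x\|B_x^\pm\Psi\|^2\le6r(\eta+1/d)$. Hence the average over $x$ of the right side is at most
$$5\sqrt{r\eta}\,\sqrt{6r(\eta+1/d)}\le13r(\eta+1/d).$$

**Conclusion.** We sum over $\sigma$, take the supremum over $\chi$, and use (4.1) and $m\ge1$:
$$\|R\varphi\|\le2|J|r\Big(2\|\xi\|+15\eta+\frac{13}d\Big)\le64|J|r\,m\Big(\|\xi\|+(\rho_d-\rho)_++\frac1d\Big).$$
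By (5.1) and Gronwall's lemma,
$$\|\xi(t)\|\le\Delta_d\exp\Big(64|J|r\int_0^tm(s)\,ds\Big).$$
Lemma 8 and Proposition 7 complete the proof. ∎

## 6 Proof of Theorem 2

### 6.1 Propagation of the Local Density

Let $\overline M_x=\sum_yw_{xy}M_y$ and $\lambda=e^{2|J|T}r+1$. The next proof follows a function of a time-dependent weighted particle number, an idea we take from Faupin, Lemm and Sigal [6].

**Lemma 10.** *Under the assumptions of Theorem 2,*
$$\epsilon_d:=\sup_{0\le t\le T}\operatorname{Av}_x\big\langle(\overline M_x-\lambda)_+\big\rangle_t\to0.$$

*Proof.* Define $F$ by $F(0)=0$ and $F'(v)=\min\{(v-\lambda+1)_+,1\}$. Then $F'$ is nondecreasing and $1$-Lipschitz, and
$$(v-\lambda)_+\le F(v)\le(v-\lambda+1)_+.$$
Fix $x$ and $t\le T$. For $0\le s\le t$ set
$$f_y(s)=\big(e^{|J|(t-s)(1+w)}w\big)_{xy},\qquad Y(s)=\sum_yf_y(s)M_y.$$
We have $f_y(s)=e^{2|J|(t-s)}v_{xy}(s)$, where $v(s)=e^{|J|(t-s)(w-1)}w$ is a symmetric stochastic matrix with entries at most $1/d$. In particular $0\le f_y\le\delta:=e^{2|J|T}/d$. Moreover,
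$$Y(t)=\overline M_x,\qquad-\dot Y=|J|\sum_{y,z}w_{yz}(f_y+f_z)M_y.$$

**Propagation.** The commutation relations give
$$[a_y^*a_z,F(Y)]=a_y^*\big(F(Y+f_z)-F(Y+f_y)\big)a_z.$$
The middle factor is bounded in modulus by $(f_y+f_z)F'(Y+\delta)$. Also $a_y^*F'(Y+\delta)a_y\le F'(Y+\delta)M_y$. By Cauchy–Schwarz,
$$\big|\langle[H_d,F(Y)]\rangle\big|\le|J|\sum_{y,z}w_{yz}\frac{f_y+f_z}2\big\langle F'(Y+\delta)(M_y+M_z)\big\rangle=\big\langle F'(Y+\delta)(-\dot Y)\big\rangle.$$
Adding the explicit derivative $\langle F'(Y)\dot Y\rangle$, we find $\partial_s\langle F(Y(s))\rangle_s\le\delta\langle-\dot Y\rangle_s$. We integrate and average over $x$, using $\operatorname{Av}_x\langle-\dot Y\rangle\le2|J|e^{2|J|T}(\rho_d+1)$. With $v=v(0)$, this yields
$$\operatorname{Av}_x\big\langle(\overline M_x-\lambda)_+\big\rangle_t\le e^{2|J|T}\operatorname{Av}_x\Big\langle\Big(\sum_yv_{xy}(M_y-r)\Big)_+\Big\rangle_0+\frac{2|J|Te^{4|J|T}(\rho_d+1)}d.$$

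**The initial state.** Let $Z=\min(M,K)-\omega(\min(M,K))$. Then $\|Z\|\le K$ and $M-r\le Z+(M-K)_+$, and all these operators are diagonal. Using $Z=Zp+Zq$ and (4.3), we bound the average on the right side by
$$2K\big(\beta(0)+1/d\big)^{1/2}+\operatorname{Tr}\big(\gamma(0)(M-K)_+\big).$$
This bound does not depend on $t$. Its first term tends to $0$ as $d\to\infty$. The second equals $\rho_d+1-\operatorname{Tr}(\gamma(0)\min(M,K))$, and so tends to $\omega((M-K)_+)$. Finally let $K\to\infty$. ∎

### 6.2 Conclusion of the Proof

We need a replacement for (4.4) that does not involve $\eta$. Split $b^\sigma=b^\sigma p+b^\sigma q$ in $B_x^\sigma$. The first part is bounded by (4.3). For the second we expand the square.

By (3.2), the diagonal terms satisfy
$$\|b_y^\sigma q_y\Psi\|^2\le\big(\|b_y^\sigma\Psi\|+\sqrt r\big)^2\le6r\langle M_y\rangle.$$
For $y\ne z$,
$$|\langle b_y^\sigma q_y\Psi,b_z^\sigma q_z\Psi\rangle|=|\langle b_z^{-\sigma}q_y\Psi,b_y^{-\sigma}q_z\Psi\rangle|\le r\langle q_yM_z+q_zM_y\rangle.$$
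Since $q_y$ commutes with $\sum_{z\ne y}w_{xz}M_z$, we have
$$q_y\sum_{z\ne y}w_{xz}M_z\le\lambda q_y+\Big(\sum_{z\ne y}w_{xz}M_z-\lambda\Big)_+\le\lambda q_y+(\overline M_x-\lambda)_+.$$
Altogether, for $t\le T$,
$$\operatorname{Av}_x\|B_x^\pm\Psi\|^2\le2r\Big(\beta+\frac1d\Big)+\frac{12r(\rho_d+1)}d+4r(\lambda\beta+\epsilon_d).$$

By (4.2), $|\partial_t\beta|=|\operatorname{Tr}(Rp)|$. As $[b^\sigma,p]=qb^\sigma p-pb^\sigma q$, we conclude that
$$|\partial_t\beta|\le2|J|\sqrt r\operatorname{Av}_x\Big[\|q_x\Psi\|\big(\|B_x^+\Psi\|+\|B_x^-\Psi\|\big)\Big]\le C\Big(\beta+\epsilon_d+\frac{\rho_d+1}d\Big),$$
with $C$ depending only on $J,\rho,T$. Gronwall's lemma and Lemma 10 give $\sup_{t\le T}\beta(t)\to0$. Theorem 2 now follows from Lemma 8. ∎

Applied to product states, Theorem 2 shows that $p(t)$, and hence $\alpha(t)$, is determined by $\varphi(0)$. By Lemma 5, the solution of (2.3) is unique.

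## 7 Proof of Theorem 3

In this section $\Psi(t)=e^{-itH_d}\varphi(0)^{\otimes\Lambda}$. By Lemma 6 and conservation of the total particle number, all evolutions preserve the spaces of rapidly decaying sequences and are $C^1$ on them. This justifies the differentiations below.

**Notation.** Constants $C$ may depend on $J,\mu,U,\varphi(0)$ and on fixed integers, such as the order of a moment or the size of a set $S$. They do not depend on $d$, $L$ or $t$. We write $X\lesssim Y$ for $X\le Ce^{Ct}Y$.

### 7.1 Simultaneous Excitations

We start with a moment bound as in [4]. For integers $s\ge1$, Cauchy–Schwarz, Young's inequality and translation invariance give
$$\begin{aligned}|\partial_t\langle M_x^s\rangle|&\le2|J|\sum_yw_{xy}\big|\big\langle a_y\Psi,((M_x+1)^s-M_x^s)a_x\Psi\big\rangle\big|\\&\le C\sum_yw_{xy}\big\langle M_x^{s-1}(M_x+M_y)\big\rangle\le C\langle M_x^s\rangle.\end{aligned}$$
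Hence $\langle M_x^s\rangle\lesssim1$, and the arithmetic-geometric mean inequality gives $\|M_S^s\Psi\|\lesssim1$. By Lemma 6, $\|M^spM^{-s}\|\lesssim1$. Therefore
$$\|M_S^s\,p_{S'}q_{S''}\Psi\|\lesssim1\qquad\text{for disjoint }S',S''\subseteq S. \tag{7.1}$$

**Proposition 11.** *If $|S|=k$, then $\|q_S\Psi\|\lesssim d^{-k/2}$.*

*Proof.* Let $G=M^{1/2}q$ and $g_k=\max_{|S|=k}\|G_S\Psi\|$. Here $g_0=1$, and we set $g_k=0$ if $k<0$ or $k>|\Lambda|$. It suffices to show $g_k\lesssim d^{-k/2}$.

We have $\|[M^{1/2},b^\pm]\|\le1$. Writing $G=M^{1/2}-M^{1/2}p$, and using (3.2) and Proposition 7, we get the time-independent bound
$$\|[G,b^\pm]\|\le1+r+\sqrt{2r}\,m_*. \tag{7.2}$$
For $k\ge1$ we have $G_S\Psi=0$ at $t=0$. Duhamel's formula gives
$$\|G_S\Psi\|(t)\le\int_0^t\big\|(i\dot G_S+[G_S,H_d])\Psi\big\|\,ds.$$
We insert (2.4) and estimate three kinds of terms.

**One-site terms.** Since $i\dot q=[h,q]$, we have $i\dot G+[G,h]=[M^{1/2},h]q$. These terms contribute at most $Cg_k$.

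**Edges leaving $S$.** These give the vectors
$$-J[G,b^\sigma]_x\sum_{y\notin S}w_{xy}b_y^{-\sigma}\,G_{S\setminus\{x\}}\Psi,\qquad x\in S,\ \sigma=\pm.$$
By (7.2) and (4.4), they contribute at most $C(d^{-1/2}g_{k-1}+g_k)$.

**Edges inside $S$.** Here $w_{xy}\le1/d$, and
$$[G_xG_y,b_x^+b_y^-]=[G,b^+]_x[G,b^-]_y+[G,b^+]_x(b^-G)_y+(b^+G)_x[G,b^-]_y.$$
The first term contributes at most $Cd^{-1}g_{k-2}$. For the second, we use $(M/d)^{1/2}\le1+(M/d)^{k/2}$ and (7.1). Its contribution is at most
$$\frac Cd\big\|M_y^{1/2}G_{S\setminus\{x\}}\Psi\big\|\le Cd^{-1/2}\big(g_{k-1}+e^{Ct}d^{-k/2}\big).$$
The third term is estimated in the same way.

We have shown that
$$g_k(t)\le C\int_0^t\big(g_k+d^{-1/2}g_{k-1}+d^{-1}g_{k-2}+e^{Cs}d^{-k/2}\big)\,ds.$$
The claim follows from Gronwall's lemma by induction on $k$. ∎

We now pass to the interaction picture. The vector $\Phi(t)=(u(t)^*)^{\otimes\Lambda}\Psi(t)$ solves
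$$i\partial_t\Phi=W(t)\Phi,\qquad W(t)=-J\sum_{x,y}w_{xy}(c_t^+)_x(c_t^-)_y.$$
Write $E_t(P)=\langle\Phi(t),P\Phi(t)\rangle$. For a one-site operator $X$, let $X^\circ=X-\omega(X)$ and $|X|_s=\|M^{-s}XM^{-s}\|$.

**Corollary 12.** *For $P=\prod_{x\in S}(X^{(x)})^\circ_x$ we have*
$$|E_t(P)|\lesssim d^{-|S|/4}\prod_{x\in S}|X^{(x)}|_s.$$

*Proof.* The operators $Z^{(x)}=u(X^{(x)})^\circ u^*$ satisfy $pZ^{(x)}p=0$, so $Z^{(x)}=qZ^{(x)}p+Z^{(x)}q$. By Lemma 6, $|Z^{(x)}|_s\lesssim|X^{(x)}|_s$. Expanding the product gives
$$|E_t(P)|\lesssim\prod_{x\in S}|X^{(x)}|_s\sum_{S'\subseteq S}\|M_S^sq_{S'}\Psi\|\,\|M_S^sp_{S'}q_{S\setminus S'}\Psi\|.$$
Apply $\|M_S^s\Xi\|^2\le\|\Xi\|\|M_S^{2s}\Xi\|$ to both norms. By (7.1) and Proposition 11, each summand is $\lesssim d^{-|S'|/4}d^{-|S\setminus S'|/4}$. ∎

### 7.2 A Truncated Duhamel Expansion

Fix $\ell$ and $t$, and set $k=4(\ell+1)$. Let $O$ be a finite matrix with $\|O\|\le1$. By translation invariance,
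$$E_t(O_0^\circ)=\operatorname{Tr}\Big(u(t)^*\big(\gamma_d^{(1)}(t)-p(t)\big)u(t)\,O\Big). \tag{7.3}$$

A *word* is a product of *letters* $c_s^\pm$, with $s\le t$, and at most one factor $O$. Lemma 6 gives $\|M^jc_s^\pm M^{-j-1}\|\lesssim1$ for $j\ge0$. Hence a word $X$ with at most $\nu$ letters satisfies
$$|X|_\nu\lesssim1,\qquad|\omega(X)|\lesssim1, \tag{7.4}$$
with constants depending on $\nu$.

A *monomial* is a product $P=\prod_{x\in S}(X^{(x)})_x^\circ$ of centred words. We call the sites of $S$ *occupied*. If $S\ne\emptyset$, then $E_0(P)=0$, so
$$E_{s'}(P)=\int_0^{s'}E_s\big(i[W(s),P]\big)\,ds. \tag{7.5}$$

**One step.** The commutator $i[W(s),P]$ equals $-iJ/(2d)$ times a sum over $x\in S$, $\sigma=\pm$ and $\mathbf e\in\mathcal E$. Let $y=x+\mathbf e$ and $X=X^{(x)}$, and recall that $\omega(c_s^\pm)=0$. If $y\notin S$, the summand consists of two terms.

- A *move* vacates $x$ and puts the letter $c_s^{-\sigma}$ at $y$. Its coefficient is $\omega([c_s^\sigma,X])$.
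- A *branching* replaces $X$ by $[c_s^\sigma,X]$ and puts $c_s^{-\sigma}$ at $y$. This is a difference of two monomials.

If $y\in S$, the summand is $\frac12[(c_s^\sigma)_x(c_s^{-\sigma})_y,P]$. The factor $\frac12$ appears because the edge is counted from both ends. At both sites we use
$$cX^\circ=(cX)^\circ-\omega(X)c+\omega(cX),$$
or its analogue for $X^\circ c$. This produces $18$ terms, which we call *collisions*. In each of them, each of the two sites is vacated, or carries a single letter, or has its word extended by one letter. The coefficient is $\pm\frac12$ times at most two values of $\omega$ on words.

**Histories.** We start from $O_0^\circ$ and iterate (7.5), with times $t>s_1>s_2>\dots$. A *history* is a sequence of successive choices of one monomial. We stop expanding it in two cases.

- It is *discarded* once $|S|=k$, or once $\ell+1$ collisions have occurred.
- Otherwise it is *complete* once $S=\emptyset$, in which case $E_s(P)=1$.

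Label each occupied site by the number of the step at which it became occupied, the origin having label $0$. The *type* $\tau$ of a history of length $n$ records all choices except the directions $\mathbf e_1,\dots,\mathbf e_n$. For each step it lists the label of $x$, the sign $\sigma$, the term chosen and, for a collision, the label of $y$. We admit all such lists that obey the stopping rule. The set of types then does not depend on $d$ or $L$, and at most $(2k(3+18k))^n$ types have length $n$.

A type and a sequence of directions determine the position of every label. Call the directions *compatible* with $\tau$ if each move or branching leads to an unoccupied site, and each collision leads to the prescribed partner. Let $\pi_\tau(d)$ be the fraction of the $(2d)^n$ sequences that are compatible. Given the earlier directions, a collision allows at most two values of $\mathbf e$. Therefore
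$$\pi_\tau(d)\le d^{-j}\qquad\text{if }\tau\text{ has }j\text{ collisions}. \tag{7.6}$$

Let $A_\tau(s_1,\dots,s_n)$ be $(-iJ)^n$ times the product of the coefficients of all steps. It does not depend on the directions, on $d$ or on $L$.

**Bound on the coefficients.** Moves preserve $|S|$, branchings raise it by one, and collisions lower it by at most two. So there are at most $k+2(\ell+1)$ branchings, and at most $\nu:=7(\ell+1)$ steps that are not moves. In particular, every word that occurs has at most $\nu+2$ letters.

By (3.2), a move from a site carrying a single letter has a coefficient of modulus at most $2r$, *uniformly in time*. Any other move removes a word that is not a single letter. There is one such word initially, and further ones arise only in branchings and collisions, at most two at a time. Hence there are at most $2\nu+1$ such moves.

Thus (7.4) is needed only a bounded number of times, and
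$$|A_\tau|\le C^{n+1}e^{Ct} \tag{7.7}$$
with $C$ independent of $n$.

**Summation.** Consider a type of length $n$ with $j$ collisions that ends with $k'$ occupied sites. By (7.4), (7.6), (7.7) and Corollary 12, it contributes at most
$$C^{n+1}e^{Ct}\,\frac{t^n}{n!}\,d^{-j-k'/4}.$$
So the total contribution of the histories not stopped after $n$ steps tends to zero as $n\to\infty$. The discarded histories contribute $\lesssim d^{-\ell-1}$ in total. We obtain
$$\Big|E_t(O_0^\circ)-\sum_{\tau\text{ complete}}\pi_\tau(d)I_\tau(O)\Big|\lesssim d^{-\ell-1},\qquad I_\tau(O)=\int_{t>s_1>\dots>s_n>0}A_\tau. \tag{7.8}$$
Every step is linear in each word, so $I_\tau$ is linear in $O$.

### 7.3 Dependence on the Dimension

We sort the directions by the coordinate axes they use, as in the classical $1/d$-expansions of Fisher and Gaunt [7].

**Lemma 13.** *For $\tau$ of length $n$, $\pi_\tau(d)=\sum_j\pi_{\tau,j}d^{-j}$ is a polynomial in $1/d$, and*
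$$|\pi_{\tau,j}|\le\frac{n^{2j}}{j!},\qquad\Big|\pi_\tau(d)-\sum_{j\le\ell}\pi_{\tau,j}d^{-j}\Big|\le4\Big(\frac{n^2}d\Big)^{\ell+1}.$$
*The coefficient $\pi_{\tau,j}$ is the same for all $L\ge j+2$.*

*Proof.* A sequence of directions defines a partition $\mathcal P$ of $\{1,\dots,n\}$, in which two steps lie in the same block if they use the same axis. Compatibility is decided by whether certain signed sums of distinct $\mathbf e_i$ vanish modulo $L$. It therefore depends only on $\mathcal P$, on the $n$ signs of the directions, and on $L$.

Let $\vartheta_\tau(\mathcal P)\in[0,1]$ be the fraction of compatible sign choices. Counting the assignments of distinct axes to the blocks, we find
$$\pi_\tau(d)=\sum_{j\ge0}d^{-j}\Big(\prod_{i=0}^{n-j-1}\Big(1-\frac id\Big)\Big)\sum_{|\mathcal P|=n-j}\vartheta_\tau(\mathcal P). \tag{7.9}$$
A partition with $n-j$ blocks is determined by the $j$ pairs of consecutive elements of its blocks. So there are at most $(n^2/2)^j/j!$ of them. As a polynomial in $\zeta=1/d$, the product in (7.9) is dominated coefficientwise by $e^{n^2\zeta/2}$. Hence $\pi_\tau$ is dominated by $e^{n^2\zeta}$, which is the first bound.

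If $n^2\le d$, the second bound follows by summing over $j>\ell$. If $n^2>d$, it follows from $0\le\pi_\tau\le1$ and the first bound.

Finally, only partitions with at least $n-j$ blocks enter $\pi_{\tau,j}$. Their blocks have at most $j+1$ elements, so the signed sums above have coordinates of modulus at most $j+1$. For $L\ge j+2$, such a sum vanishes modulo $L$ only if it vanishes in $\mathbb Z^d$. ∎

### 7.4 Conclusion of the Proof

A complete type contains a collision, so $\pi_{\tau,0}=0$ by (7.6). For $1\le j\le\ell$ define
$$\operatorname{Tr}(\Gamma_j(t)O)=\sum_{\tau\text{ complete}}\pi_{\tau,j}I_\tau(O).$$
By (7.7) and Lemma 13, the right side is a linear functional of norm at most
$$e^{Ct}\sum_nC^{n+1}n^{2j}\frac{t^n}{n!}\lesssim1.$$
Finite matrices are dense in the compact operators, so this defines a trace class operator with $\|\Gamma_j(t)\|_1\lesssim1$.

In the same way, the remainders from Lemma 13 contribute $\lesssim d^{-\ell-1}$ to (7.8). Taking the supremum over $O$ and using (7.3) proves (2.6). The $\Gamma_j$ do not depend on $\ell$, because the coefficients of an asymptotic expansion are unique. The assertion about $L$ follows from Lemma 13.

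**The first coefficient.** Let $L\ge3$ and let $\tau$ be complete. A collision must reuse the axis of an earlier step. So by (7.9), $\pi_{\tau,1}$ is the sum of $\vartheta_\tau(\mathcal P)$ over the partitions consisting of one pair and singletons.

For compatible directions with such a partition there is only one collision. It is the last step, and it vacates two sites. Hence there is exactly one branching, say at step $i$. The first $n-1$ axes are distinct, so the two colliding sites differ in $n-i$ coordinates. As they are neighbours, $i=n-1$.

Thus only the types consisting of moves, followed by one branching and one collision, contribute. For these types the pair is $\{n-1,n\}$ and the relative sign of $\mathbf e_{n-1}$ and $\mathbf e_n$ is prescribed, so $\pi_{\tau,1}=\frac12$.

The branchings of a word $X$ at time $s$ sum to
$$[\mathcal K_s,X\otimes1]-\sum_\sigma\omega([c_s^\sigma,X])\,1\otimes c_s^{-\sigma}.$$
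The collisions at time $s'$ that vacate both sites sum to the functional $\langle\Omega,[\mathcal K_{s'},\,\cdot\,]\Omega\rangle$. This functional vanishes on $1\otimes c_s^{-\sigma}$, since $\omega(c_{s'}^\pm)=0$. With the factor $\frac12(-iJ)^2$, the last two steps therefore give the first term of (2.7). Summing over the preceding moves gives the Neumann series of (2.7). ∎

## 8 Proof of Proposition 4

**Proof of (a).** We take $X=p(0)$ in (2.7). We have $\omega([c_s^\sigma,p(0)])=0$ and $(p(0)\otimes1)\mathcal K_s\Omega=0$. So the second term vanishes, and the double commutator has expectation $2\operatorname{Re}\langle\mathcal K_s\Omega,\mathcal K_{s'}\Omega\rangle$. Theorem 3 gives
$$\operatorname{Tr}\big(\gamma_d^{(1)}(t)q(t)\big)=\frac{J^2}{2d}\Big\|\int_0^t\mathcal K_s\Omega\,ds\Big\|^2+O\big(e^{Ct}d^{-2}\big). \tag{8.1}$$
The limit in (a) exists by (2.6), and Lemma 8 gives the lower bound. At $t=0$,
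$$\|\mathcal K_0\Omega\|^2=2\|b^+\varphi\|^2\|b^-\varphi\|^2+2|\langle b^+\varphi,b^-\varphi\rangle|^2.$$
Since $\|b^+\varphi\|\ge1$, this is positive unless $b^-\varphi=0$. The claim for small $t$ follows from the continuity of $s\mapsto\mathcal K_s\Omega$.

**Proof of (b).** Here $V=0$ and $\alpha=0$, so $\varphi$ is constant in time. We use the transform $\widehat X(\zeta)=\operatorname{Tr}(Xe^{\zeta a^*-\bar\zeta a})$. It is a multiple of a unitary map from the Hilbert–Schmidt operators onto $L^2(\mathbb C)$. It extends to an isomorphism from operators with tempered kernels, that is, polynomially bounded matrices, onto tempered distributions [9, Chapter 1].

Since $\rho<\infty$, the function $\widehat p$ is $C^2$. By the support condition,
$$\widehat p(\zeta)=1-(\rho+\tfrac12)|\zeta|^2+o(|\zeta|^2).$$
We have $e^{itH_d}a_0e^{-itH_d}=\sum_yg_ya_y$ with $g_y=(e^{iJtw})_{0y}$, and therefore $\widehat\gamma(\zeta)=\prod_y\widehat p(\bar g_y\zeta)$. With $\kappa=J^2t^2/4$,
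$$g_0=\Big(\frac1L\sum_{j=1}^Le^{iJt\cos(2\pi j/L)/d}\Big)^d=1-\frac\kappa d+O(d^{-2}),\qquad\sum_{y\ne0}|g_y|^2=\frac{2\kappa}d+O(d^{-2}).$$
Hence, pointwise in $\zeta$,
$$d\,(\widehat\gamma-\widehat p)\to-\kappa f,\qquad f=\zeta\cdot\nabla\widehat p+(2\rho+1)|\zeta|^2\widehat p.$$
By the commutation relations, $f$ is the transform of
$$(2\rho+1)(\mathcal Np+p\mathcal N)+2\rho\,p-2\rho\,a^*pa-2(\rho+1)\,apa^*.$$
The last three terms are bounded operators of rank one. The matrix $\mathcal Np+p\mathcal N$ has entries $(n+n')\varphi_n\bar\varphi_{n'}$, which are not square summable since $m_0=\infty$. So $f\notin L^2$. By Fatou's lemma, the Hilbert–Schmidt norm of $d(\gamma-p)$ diverges, and so does its trace norm.

**Proof of (c).** We use the dynamical instability of the Mott state, which is known in the physics literature [11, 16]. Here $\varphi(t)=|1\rangle$. Let $\psi$ solve (2.3) with $\psi(0)=\delta|0\rangle+\sqrt{1-\delta^2}|1\rangle$, and take the initial state $\psi(0)^{\otimes\Lambda}$. Then $\Delta_d=2\delta+1/d$.

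By Theorem 1 applied to $\psi$, we have $\gamma_d^{(1)}(t)\to|\psi(t)\rangle\langle\psi(t)|$. The assumed estimate therefore implies
$$|\psi_0(t)|\le\big(1-|\psi_1(t)|^2\big)^{1/2}\le C(t)\delta. \tag{8.2}$$
The same argument with (2.5) shows that $1-|\psi_1|^2=O(\delta^2)$, locally uniformly in $t$. Conservation of the particle number then gives $\sum_{n\ge2}n|\psi_n|^2=O(\delta^2)$.

Consequently $\langle\psi,a\psi\rangle=O(\delta)$ and $\partial_t\psi_1=O(\delta^2)$. So $\psi_1=1+O(\delta^2)$ and $\langle\psi,a\psi\rangle=\bar\psi_0+\sqrt2\psi_2+O(\delta^2)$. Equation (2.3) now yields
$$i\partial_t\begin{pmatrix}\bar\psi_0\\\psi_2\end{pmatrix}=J\begin{pmatrix}1&\sqrt2\\-\sqrt2&1\end{pmatrix}\begin{pmatrix}\bar\psi_0\\\psi_2\end{pmatrix}+O(\delta^2).$$
Thus $|\psi_0(t)|=\delta\cosh(\sqrt2Jt)+O(\delta^2)$. Divide (8.2) by $\delta$ and let $\delta\to0$. ∎
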